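\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}{Corollary}
\renewcommand{\thecorx}{\Alph{corx}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\st}{star}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ygr}{Y_{\square}}

\title[Separating convex-cocompact subgroups]{Separating convex-cocompact subgroups of right-angled Artin groups in the pro-$p$ topology}
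\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a right-angled Artin group in which no algorithm decides whether a given convex-cocompact subgroup is closed in the pro-$p$ topology, for any prime $p$.

We also determine how far the pro-$p$ theory of free groups extends. The pro-$p$ versions of M.~Hall's theorem and of the Ribes--Zalesskii product theorem hold for the convex-cocompact subgroups of a right-angled Artin group exactly when its defining graph has no induced path on four vertices. Finally, we answer a question of Berlai and Ferov by showing that cyclic subgroup $p$-separability is not preserved by direct products.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A finite quotient of a group can certify that an element lies outside a given subset. The subsets for which such a certificate always exists are the closed sets of the profinite topology, and they are called \emph{separable}. If only finite $p$-groups are allowed as quotients, for a fixed prime $p$, one obtains the \emph{pro-$p$ topology}, whose closed and open sets we call \emph{$p$-closed} and \emph{$p$-open}.

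In a free group both topologies are well understood. Finitely generated subgroups are free factors of finite-index subgroups, and hence separable, by M.~Hall's theorem \cite{hall}. Ribes and Zalesskii \cite{rz93} showed that products of finitely many such subgroups are separable too. Not every finitely generated subgroup is $p$-closed, but Ribes and Zalesskii \cite{rz94} proved the following three statements.
\begin{itemize}
\item[(a)] The $p$-closure of a finitely generated subgroup is finitely generated and computable. In particular, one can decide whether the subgroup is $p$-closed.
\item[(b)] A finitely generated $p$-closed subgroup is a free factor, and so a retract, of a $p$-open subgroup.
\item[(c)] Products of finitely generated $p$-closed subgroups are $p$-closed.
\end{itemize}
Margolis, Sapir and Weil \cite{msw} improved the algorithm in (a) and extended it to the pro-nilpotent topology, and Dang and Wu \cite{dw} have recently studied the computation of $p$-closures in surface groups.

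\smallskip
Right-angled Artin groups (raags) are the graph products of infinite cyclic groups. They include $F_2\times F_2$, so one cannot hope to control all their finitely generated subgroups \cite{mihailova}. The appropriate class is that of \emph{convex-cocompact} subgroups, which in a free group are just the finitely generated ones, and for this class the profinite theory carries over in full. Convex-cocompact subgroups are retracts of finite-index subgroups by work of Haglund and Wise \cite{haglund, hw}. Products of two of them are separable by a theorem of Reyes \cite{reyes}, and products of any number by a theorem of Shepherd \cite{shepherd}.

Less is known in the pro-$p$ case. A subgroup $H\leq G$ is \emph{$p$-isolated} if $g^n\in H$ implies $g\in H$ whenever $n$ is coprime to $p$, and it is \emph{isolated} if this holds for all $n\geq 1$. Every $p$-closed subgroup is $p$-isolated, and Berlai and Ferov \cite{bf} proved the converse for cyclic subgroups of raags. For larger subgroups the converse fails already in free groups, as Bardakov \cite{bardakov} showed, but there the algorithm in (a) takes its place. Our main result is that in raags nothing effective can take its place.

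\begin{thmx}\label{thm:A}
There is a right-angled Artin group $A$ with $15$ generators, and a finitely presented group $Q$ with unsolvable word problem, with the following property. From a word $v$ in the generators of $Q$ one can compute a finite generating set of a free, isolated, convex-cocompact subgroup $H_v\leq A$ such that
\begin{enumerate}
\item if $v\neq 1$ in $Q$, then $H_v$ is $p$-closed for every prime $p$;
\item if $v=1$ in $Q$, then the $p$-closure of $H_v$ is the same for all primes $p$, and it is not finitely generated.
\end{enumerate}
In particular, for every prime $p$ it is undecidable whether a convex-cocompact subgroup of $A$ is $p$-closed. The same is true for the pro-nilpotent topology.
\end{thmx}

Each $H_v$ is a retract of a finite-index subgroup of $A$ and has solvable membership problem. So the undecidability comes entirely from the restriction to $p$-groups. It passes to residual properties of some otherwise well-behaved groups.

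\begin{corx}\label{cor:A}
From $v$ one can compute a finite presentation of a residually finite group $E_v$, the fundamental group of a compact non-positively curved cube complex, such that $E_v$ is residually $p$-finite for every $p$ if $v\neq 1$ in $Q$, and is not residually nilpotent if $v=1$ in $Q$.
\end{corx}

For statements (b) and (c) we find the exact range of validity. We write $A_\Gamma$ for the raag with defining graph $\Gamma$, and $P_4$ for the path on four vertices.

\begin{thmx}\label{thm:B}
Let $\Gamma$ be a finite graph and let $p$ be a prime. The following are equivalent:
\begin{enumerate}
\item $\Gamma$ has no induced subgraph isomorphic to $P_4$;
\item every $p$-closed convex-cocompact subgroup of $A_\Gamma$ is a retract of a $p$-open subgroup;
\item every product of finitely many $p$-closed convex-cocompact subgroups of $A_\Gamma$ is $p$-closed;
\item every product of two $p$-closed convex-cocompact subgroups of $A_\Gamma$ is $p$-closed.
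\end{enumerate}
\end{thmx}

Thus the theorems of Haglund--Wise, Reyes and Shepherd all lose their pro-$p$ analogue at the same graph. The positive half of Theorem \ref{thm:B} rests on a product theorem for free products of arbitrary residually $p$-finite groups (Proposition \ref{prop:freeproducts}). Its profinite counterpart is due to Coulbois \cite{coulbois}, and products of two subgroups in the pro-$p$ topology of a free product were treated by Ribes and Zalesskii \cite{rz04}.

\smallskip
We then return to cyclic subgroups. A group is \emph{$p$-CSS} if all its $p$-isolated cyclic subgroups are $p$-closed. Berlai and Ferov showed that graph products preserve this property under an extra hypothesis on roots in the vertex groups, and they asked whether direct products preserve it in general \cite[Section 10]{bf}; see also Sokolov \cite{sokolov} for cyclic subgroups of direct products. The answer is negative.

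\begin{thmx}\label{thm:C}
For every prime $p$ there are two finitely presented torsion-free metabelian $p$-CSS groups whose direct product is not $p$-CSS.
\end{thmx}

Theorem \ref{thm:A} and the negative half of Theorem \ref{thm:B} come from one construction. We take an injective, non-surjective endomorphism $\theta$ of a raag which induces an automorphism of the pro-$p$ completion. The preimage under $\theta$ of a retract is then $p$-closed. For suitable retracts this preimage is the group of closed computations of a machine whose registers hold cosets of the image of $\theta$. The main step is to find a finite set of computations which generates a convex-cocompact subgroup and is already dense in the group of all closed computations. The use of non-commuting generators to test registers is inspired by the $S$-machines of Sapir, Birget and Rips \cite{sbr}, and by the simulation of counter machines in $A_{P_4}$ by Lohrey and Steinberg \cite{ls08}.

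\medskip
The paper is organised as follows. Sections \ref{sec:prop} and \ref{sec:raags} collect what we need about pro-$p$ topologies and about raags. In Section \ref{sec:machines} we define machines and study the associated subgroups, and in Section \ref{sec:grids} we construct the dense finite sets of computations. Theorem \ref{thm:A} and Corollary \ref{cor:A} are proved in Section \ref{sec:undecidable}, Theorem \ref{thm:B} in Section \ref{sec:products}, and Theorem \ref{thm:C} in Section \ref{sec:css}.

\section{Pro-$p$ topologies on groups}\label{sec:prop}
The normal subgroups of $p$-power index in a group $G$ form a base at the identity for its pro-$p$ topology. We write $\cl_p(S)$ for the closure of a subset $S\subseteq G$. Homomorphisms are continuous, and the topology is Hausdorff exactly when $G$ is residually $p$-finite. A subgroup is closed in the pro-nilpotent topology if and only if it is the intersection of its $p$-closures over all primes $p$, because a finite nilpotent group is the direct product of its Sylow subgroups.

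\subsection{Retracts}
If $G$ is residually $p$-finite and $H$ is either a $p$-open subgroup or a retract of $G$, then $H$ is $p$-closed and the pro-$p$ topology of $G$ induces that of $H$ \cite[Section 3.1]{rzbook}.

\begin{definition}[{\bf $p$-virtual retracts}]
A subgroup of $G$ is a \emph{$p$-virtual retract} if it is a retract of a $p$-open subgroup of $G$.
\end{definition}

\begin{lemma}\label{lem:retracts}
The following hold.
\begin{itemize}
\item[(i)] Let $H$ be a $p$-virtual retract of a residually $p$-finite group $G$. Then $H$ is $p$-closed, and every subset of $H$ has the same $p$-closure in $H$ as in $G$.
\item[(ii)] A $p$-virtual retract of a $p$-virtual retract of $G$ is a $p$-virtual retract of $G$.
\item[(iii)] If $H_l$ is a $p$-virtual retract of $G_l$ for $l=1,\dots,k$, then so is $\prod_l H_l$ in $\prod_l G_l$, and so is $\ast_l H_l$ in $\ast_l G_l$.
\end{itemize}
\end{lemma}
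\begin{proof}
Part (i) follows from the facts just recalled. For (ii), let $\rho\colon U\to K$ be a retraction with $U$ $p$-open in $G$, and let $H$ be a retract of a $p$-open subgroup $V$ of $K$. Then $\rho^{-1}(V)$ is $p$-open in $G$ and retracts onto $H$.

In (iii) the case of direct products is clear. For free products, by (ii) it is enough to consider $H_1\ast B\leq G_1\ast B$. Let $W\leq G_1$ be $p$-open and retract onto $H_1$. The preimage of $W$ under the retraction $G_1\ast B\to G_1$ is $p$-open. It is the free product of $W$, of $B$, and of some further conjugates of $B$, so it retracts onto $H_1\ast B$.
\end{proof}

\subsection{Dense subgroups}
For a finitely generated group $G$, put $\Phi_0=G$ and $\Phi_{n+1}=\Phi_n^p[\Phi_n,\Phi_n]$. These subgroups are fully invariant and form a base at the identity. By the Burnside basis theorem, a subgroup is dense in $G$ if and only if it surjects onto $G/\Phi_1=H_1(G;\Fp)$.

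\begin{lemma}\label{lem:theta}
Let $\theta$ be an endomorphism of a finitely generated group $G$ which induces an automorphism of $H_1(G;\Fp)$. Then $\theta$ induces an automorphism of each $G/\Phi_n$, and $\cl_p(S)=\theta^{-1}\bigl(\cl_p(\theta(S))\bigr)$ for every $S\subseteq G$.
\end{lemma}
\begin{proof}
As $\theta(G)$ is dense, the induced endomorphism of the finite group $G/\Phi_n$ is surjective, hence bijective. So $S\Phi_n=\theta^{-1}(\theta(S)\Phi_n)$, and we intersect over all $n$.
\end{proof}

We will use the following result as a black box.

\begin{theorem}[Ribes--Zalesskii \cite{rz94}]\label{thm:rz}
In a finitely generated free group, every product of finitely many finitely generated $p$-closed subgroups is $p$-closed.
\end{theorem}

\section{Right-angled Artin groups}\label{sec:raags}
The group $A_\Gamma$ is generated by the vertices of the finite graph $\Gamma$, with the relations that adjacent vertices commute. It is residually $p$-finite for every $p$. A word in the generators is geodesic if and only if it has no subword $s^{\varepsilon}Ws^{-\varepsilon}$, where $s$ is a generator commuting with every letter of $W$. For these facts see \cite{green}. A subgroup generated by a set of vertices is called \emph{full}; it is a raag and a retract of $A_\Gamma$.

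\subsection{Convex-cocompact subgroups}
A subgroup $H\leq A_\Gamma$ is \emph{convex-cocompact} if there is a constant $N$ such that every prefix of every geodesic word for an element of $H$ is within distance $N$ of $H$. By \cite[Theorem H]{haglund}, this is equivalent to $H$ acting cocompactly on a convex subcomplex of the universal cover of the Salvetti complex. Hence the class of convex-cocompact subgroups is invariant under conjugation and commensurability. Its members are finitely generated, and it is closed under finite intersections \cite{short}. A subgroup of a full subgroup is convex-cocompact there if and only if it is convex-cocompact in $A_\Gamma$.

\subsection{Subgroups of finite index}
Let $y$ be a vertex of $\Gamma$ and let $n\geq1$. Let $U$ be the kernel of the map $A_\Gamma\to\Z/n$ which sends $y$ to $1$ and the other generators to $0$. The Reidemeister--Schreier method shows that $U$ is a raag (compare \cite{bks}), with generators
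\[
y^n,\qquad x\quad (x\in\link(y)),\qquad x_j=y^jxy^{-j}\quad (x\notin\st(y),\ 0\leq j<n).
\]
Its graph consists of $n$ copies of $\Gamma$, indexed by $j$ and glued along $\st(y)$.

\begin{lemma}\label{lem:kernel}
A subgroup of $U$ which is convex-cocompact with respect to these generators is convex-cocompact in $A_\Gamma$.
\end{lemma}
\begin{proof}
Let $W$ be a geodesic word in $A_\Gamma$ for an element of $U$. The \emph{level} of a position in $W$ is the image in $\{0,\dots,n-1\}$ of the corresponding prefix. Rewrite $W$ as a word $W'$ in $U$, as follows. A letter $x^{\pm1}$ with $x\notin\st(y)$, read at level $j$, becomes $x_j^{\pm1}$. Letters from $\link(y)$ are kept. A letter $y$ leading from level $n-1$ to level $0$ becomes $y^n$, a letter $y^{-1}$ leading from level $0$ to level $n-1$ becomes $y^{-n}$, and all other letters $y^{\pm1}$ are deleted. Every prefix of $W$ equals a prefix of $W'$ times some $y^j$ with $0\leq j<n$. So it is enough to show that $W'$ is geodesic.

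Otherwise $W'$ has a subword $s^\varepsilon W_0's^{-\varepsilon}$ in which all letters of $W_0'$ are adjacent to $s$. Let $W_0$ be the part of $W$ between the two letters which gave rise to $s^{\varepsilon}$ and $s^{-\varepsilon}$. If $s=y^n$ or $s\in\link(y)$, then every letter of $W_0$ commutes with these two letters, which is impossible as $W$ is geodesic.

Let $s=x_j$. For the same reason $W_0$ must contain a letter $y^{\pm1}$. It starts and ends at level $j$, none of its letters becomes $y^{\pm n}$, and at levels other than $j$ it only uses letters from $\st(y)$. Its first excursion away from level $j$ is therefore a subword $y^{\delta}W_1y^{-\delta}$ with $W_1$ a word over $\st(y)$. This is again impossible.
\end{proof}

\section{Machines and their subgroups}\label{sec:machines}
Fix a finite set $I$ of \emph{registers}. For each $i\in I$ fix a finitely generated free group $G_i$ with a chosen basis, and an injective endomorphism $\theta_i$ of $G_i$. Put
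\[
G=\prod_{i\in I}G_i,\qquad L=\prod_{i\in I}\theta_i(G_i),\qquad X=L\backslash G=\prod_{i\in I}\theta_i(G_i)\backslash G_i .
\]
The points of $X$ are called \emph{configurations}, and $G$ acts on them on the right. The trivial coset is denoted by $o$, in $X$ as well as in its factors. We call the prime $p$ \emph{admissible} if each $\theta_i$ induces an automorphism of $H_1(G_i;\Fp)$.

\begin{definition}[{\bf Machines}]
A \emph{rule} $r$ consists of a set $S_r\subseteq I$ of registers, which $r$ is said to \emph{lock}, and two elements $f_r,g_r\in G$. The rule \emph{applies} to $x\in X$ if $x$ and $of_r$ agree in all registers of $S_r$, and it then sends $x$ to $xf_r^{-1}g_r$. A \emph{machine} is a finite set $\R$ of rules. Its \emph{configuration graph} $\G$ has vertex set $X$, and an edge labelled $r$ from $x$ to $xf_r^{-1}g_r$ whenever $r$ applies to $x$.
\end{definition}

To specify a rule we will give the initial and final contents of each locked register, and the element by which each of the other registers is multiplied.

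At each vertex of $\G$ there is at most one incoming and at most one outgoing edge with a given label. So for each connected subgraph $Y\subseteq\G$ containing $o$, reading labels identifies $\pi_1(Y,o)$ with a subgroup of the free group $F(\R)$.

\subsection{The group of a machine}
Put $C_r=\prod_{i\notin S_r}G_i$ and
\[
A_\R=\bigl\langle G,\ t_r\ (r\in\R)\ \big|\ [t_r,C_r]=1\ (r\in\R)\bigr\rangle .
\]
This is a raag, and also a multiple HNN extension of $G$. An expression $a_0s_1a_1\cdots s_na_n$, with $a_j\in G$ and $s_j=t_{r_j}^{\pm1}$, is \emph{reduced} if it has no subexpression $t_r^{\varepsilon}ct_r^{-\varepsilon}$ with $c\in C_r$. By Britton's lemma \cite[Section IV.2]{lyndon}, two reduced expressions for the same element have the same sequence of stable letters. Moreover, if they are $a_0s_1\cdots s_na_n$ and $b_0s_1\cdots s_nb_n$, then
\begin{equation}\label{eq:britton}
(a_0s_1\cdots s_{j-1}a_{j-1})^{-1}(b_0s_1\cdots s_{j-1}b_{j-1})\in C_{r_j}\qquad(1\leq j\leq n).
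\end{equation}

Let $\theta$ be the endomorphism of $A_\R$ which equals $\theta_i$ on $G_i$ and fixes every $t_r$. It takes reduced expressions to reduced expressions. Hence it is injective, and its image $B=\theta(A_\R)$ satisfies $B\cap G=L$. Define
\[
\kappa\colon F(\R)\to A_\R,\qquad \kappa(r)=f_r^{-1}t_rg_r,\qquad K=\kappa(F(\R)).
\]
The homomorphism $A_\R\to F(\R)$ which kills $G$ and sends $t_r$ to $r$ is a left inverse of $\kappa$. So $\kappa$ is injective and $K$ is a retract of $A_\R$.

\begin{lemma}\label{lem:computations}
Let $g,g'\in G$ and let $w\in F(\R)$ be a reduced word. Then $Bg\kappa(w)=Bg'$ if and only if $w$ labels a path in $\G$ from $Lg$ to $Lg'$.
\end{lemma}
\begin{proof}
The rule $r$ applies to $Lg$ exactly when $gf_r^{-1}=\ell c$ with $\ell\in L$ and $c\in C_r$. In that case
\[
Bg\kappa(r)=Bct_rg_r=Bt_rcg_r=Bcg_r=Bgf_r^{-1}g_r .
\]
So moving along edges of $\G$ agrees with right multiplication on $B\backslash A_\R$. This proves one implication.

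For the other, suppose that $g\kappa(w)g'^{-1}\in B$ and use induction on the length of $w$. If $w$ is empty, then $gg'^{-1}\in B\cap G=L$. Suppose that $w$ begins with $r$. As $w$ is reduced, the obvious expression for $g\kappa(w)g'^{-1}$ is reduced, and it begins with $(gf_r^{-1})t_r$. An element of $B$ has a reduced expression whose entries from $G$ all lie in $L$. By \eqref{eq:britton} we get $gf_r^{-1}\in LC_r$, so $r$ applies to $Lg$. If $w$ begins with $r^{-1}$, we find in the same way that $gg_r^{-1}\in LC_r$, so an edge labelled $r$ ends at $Lg$. In both cases we cross that edge and apply the induction hypothesis.
\end{proof}

For a connected subgraph $Y\subseteq\G$ containing $o$, Lemma \ref{lem:computations} shows that $\kappa(\pi_1(Y,o))\leq B$. We can therefore define
\[
H_Y=\theta^{-1}\bigl(\kappa(\pi_1(Y,o))\bigr)\cong\pi_1(Y,o).
\]
We write $H_\G$ for the subgroup given by the whole component of $o$. By the same lemma,
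\begin{equation}\label{eq:HG}
H_\G=\theta^{-1}(K).
\end{equation}

\subsection{Closures}
We say that $Y$ is \emph{$p$-spanning} if $\pi_1(Y,o)$ surjects onto $H_1(F(\R);\Fp)$. There is a convenient dual formulation. A \emph{potential} on $Y$ is a pair of functions $\varphi\colon V(Y)\to\Fp$ and $\psi\colon\R\to\Fp$ such that $\varphi(x')-\varphi(x)=\psi(r)$ for every edge of $Y$ from $x$ to $x'$ with label $r$. A function $\psi$ is part of a potential exactly when the homomorphism $F(\R)\to\Fp$ that it defines kills $\pi_1(Y,o)$. So $Y$ is $p$-spanning if and only if $\psi=0$ for every potential on $Y$.

\begin{proposition}\label{prop:closure}
Let $p$ be admissible. Then $H_\G$ is $p$-closed in $A_\R$. If $Y$ is $p$-spanning, then $\cl_p(\theta(H_Y))=K$ and $\cl_p(H_Y)=H_\G$.
\end{proposition}
\begin{proof}
The retract $K$ is $p$-closed, hence so is $H_\G$ by \eqref{eq:HG}. If $Y$ is $p$-spanning, then $\pi_1(Y,o)$ is dense in $F(\R)$, so $\theta(H_Y)$ is dense in $K$. As $\theta$ induces an automorphism of $H_1(A_\R;\Fp)$, the last claim follows from Lemma \ref{lem:theta} and \eqref{eq:HG}.
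\end{proof}

\subsection{Convex-cocompactness}
Let $\pr_i\colon A_\R\to G_i$ be the canonical retraction.

\begin{proposition}\label{prop:convex}
Let $Y\subseteq\G$ be finite and connected, with $o\in Y$. Suppose that, for every $i\in I$, we have $\pr_i(\kappa(w))=1$ whenever $w$ labels a closed path in $Y$ and no rule occurring in $w$ locks $i$. Then $H_Y$ is convex-cocompact in $A_\R$.
\end{proposition}
\begin{proof}
For each vertex $x$ of $Y$ choose $d_x\in G$ with $x=Ld_x$, taking $d_o=1$. For a path $\gamma$ in $Y$ from $x$ to $x'$ with label $w$, put
\[
\beta(\gamma)=\theta^{-1}\bigl(d_x\kappa(w)d_{x'}^{-1}\bigr).
\]
This is defined by Lemma \ref{lem:computations}. It is multiplicative under concatenation, and $H_Y$ consists of the values of $\beta$ on closed paths at $o$. For an edge $e$ labelled $r$ we have $\beta(e)\in Gt_rG$, and we fix one such expression for each edge.

If no rule on $\gamma$ locks $i$, then by hypothesis $\pr_i(\kappa(w))$ depends only on $x$ and $x'$. Since $\theta_i$ is injective and $Y$ is finite, $\pr_i(\beta(\gamma))$ takes only finitely many values on such paths.

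Let $h=\beta(e_1\cdots e_n)$, where $e_1\cdots e_n$ is a closed path at $o$ without backtracking. Multiplying the expressions for the $\beta(e_j)$ gives a reduced expression $h=a_0s_1a_1\cdots s_na_n$. Say that $s_j$ locks $i$ if the corresponding rule does. By the previous paragraph there is a constant $N$, independent of $h$, such that
\begin{equation}\label{eq:bounded}
|\pr_i(a_j\cdots a_k)|\leq N\quad\text{whenever none of $s_{j+1},\dots,s_k$ locks $i$.}
\end{equation}

Let $W$ be a geodesic word for $h$. It is a reduced expression, so $W=b_0s_1b_1\cdots s_nb_n$ for words $b_j$ in the generators of $G$. Let $c_j$ be the element in \eqref{eq:britton}, and put $c_0=c_{n+1}=1$. As $c_j$ commutes with $s_j$, we have $c_{j+1}=a_j^{-1}c_jb_j$ for $0\leq j\leq n$. Every prefix of $W$ is equal to
\[
(a_0s_1\cdots a_{j-1}s_j)\cdot c_jb'
\]
for some $j$ and some prefix $b'$ of $b_j$. The first factor is within bounded distance of $\beta(e_1\cdots e_j)$, and hence of $H_Y$, because $Y$ is finite. It remains to bound $c_jb'\in G$.

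Fix $i\in I$. Let $k\leq j$ be the largest index such that $s_k$ locks $i$, with $k=0$ if there is none. Let $m>j$ be the smallest index such that $s_m$ locks $i$, with $m=n+1$ if there is none. Then $\pr_i(c_k)=\pr_i(c_m)=1$, and therefore
\[
\pr_i(b_k\cdots b_{m-1})=\pr_i(a_k\cdots a_{m-1}).
\]
In the subword $b_ks_{k+1}\cdots s_{m-1}b_{m-1}$ of $W$, every letter outside $G_i$ commutes with $G_i$. As $W$ is geodesic, the letters from $G_i$ in this subword spell a freely reduced word, so by \eqref{eq:bounded} there are at most $N$ of them. Hence
\[
\pr_i(c_jb')=\pr_i(a_k\cdots a_{j-1})^{-1}\pr_i(b_k\cdots b_{j-1}b')
\]
has length at most $2N$. This holds for every $i$, as required.
\end{proof}

\section{Grids}\label{sec:grids}
The hypotheses of Propositions \ref{prop:closure} and \ref{prop:convex} pull in opposite directions. The first asks for many closed paths, while the second restricts the closed paths along which some register stays unlocked. In this section we satisfy both, by letting two blocks of registers take turns to lock each other.

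Split $I$ into two non-empty parts $I'$ and $I''$. Accordingly write $G=G'\times G''$ and $X=X'\times X''$, and let $\Sigma'$ and $\Sigma''$ be the standard generating sets of $G'$ and $G''$. We view $X'$ as a Schreier graph, with an edge from $x$ to $x\sigma$ for each $\sigma\in\Sigma'$.

A finite set $D\subseteq X'$ is \emph{ample} if the subgraph that it spans is connected and contains, for each $\sigma\in\Sigma'$, the closed path at $o$ which reads $\theta(\sigma)$. The same terms apply to $X''$.

\begin{lemma}\label{lem:ample}
Let $p$ be admissible and let $D\subseteq X'$ be ample. Suppose that $\alpha\colon D\to\Fp$ and $\chi\colon\Sigma'\to\Fp$ satisfy $\alpha(x\sigma)-\alpha(x)=\chi(\sigma)$ whenever $x,x\sigma\in D$. Then $\chi=0$ and $\alpha$ is constant. The same holds in $X''$.
\end{lemma}
\begin{proof}
The function $\chi$ extends to a homomorphism $G'\to\Fp$. This kills each $\theta(\sigma)$, so it is zero by admissibility. As $D$ is connected, $\alpha$ is constant.
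\end{proof}

\begin{definition}[{\bf Grid data}]\label{def:grid}
\emph{Grid data} consist of ample sets $D'\subseteq X'$ and $D''\subseteq X''$, together with functions
\[
\lambda\colon D'\to\Sigma''\cup\{1\},\qquad \mu\colon D''\to(\Sigma')^{\pm1}\cup\{1\},
\]
subject to the following conditions, in which $\xi\in D'$ is called \emph{plain} if $\lambda(\xi)=1$:
\begin{itemize}
\item[(G1)] $\lambda(o)=1$, and $\lambda$ takes each value in $\Sigma''$ exactly once;
\item[(G2)] $\mu(o)=1$, and $\mu$ is surjective;
\item[(G3)] if $\xi\in D'$ is equal to $o$ or is not plain, then all neighbours of $\xi$ in $X'$ are plain points of $D'$.
\end{itemize}
The associated \emph{grid rules} are
\begin{align*}
u_\xi&\colon (o,x)\mapsto(\xi,x\lambda(\xi)), &&\text{locking $I'$, for $\xi\in D'\setminus\{o\}$;}\\
w_\eta&\colon (x,o)\mapsto(x\mu(\eta),\eta), &&\text{locking $I''$, for $\eta\in D''\setminus\{o\}$.}
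\end{align*}
\end{definition}

For $x\in X''$, the edges labelled by the rules $u_\xi$ which leave $(o,x)$ form a tree, the \emph{$u$-star} with centre $(o,x)$. The vertex sets of the $u$-stars partition $D'\times X''$. In the same way the \emph{$w$-stars}, with centres $(x,o)$, partition $X'\times D''$. So two different stars can only meet in $D'\times D''$.

The \emph{grid} $\Ygr$ is the union of the finitely many stars which meet $D'\times D''$. Every other star is disjoint from all the remaining stars.

\begin{proposition}\label{prop:grid}
The grid is connected. If $p$ is admissible, then every potential $(\varphi,\psi)$ on $\Ygr$ has $\psi=0$ on all grid rules, and $\varphi$ is constant.
\end{proposition}
\begin{proof}
For connectedness it is enough to join each $(\xi,\eta)\in D'\times D''$ to $(o,o)$. If $\xi$ is plain, then $(\xi,\eta)$ is in the $u$-star of $(o,\eta)$. The latter is in the $w$-star of $(o\mu(\eta)^{-1},o)$, which by (G3) is in the $u$-star of $(o,o)$.

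Let $\xi$ be not plain. The point $(\xi,\eta)$ is in the $w$-star of $(\xi\mu(\eta)^{-1},o)$. If $\mu(\eta)\neq1$, then this centre has plain first coordinate. If $\mu(\eta)=1$, then the star contains $(\xi\mu(\eta'),\eta')$ for some $\eta'$ with $\mu(\eta')\neq1$, and this point has plain first coordinate. Either way we are back in the first case.

Now let $(\varphi,\psi)$ be a potential, normalised so that $\varphi(o,o)=0$. Put $\alpha(x)=\varphi(x,o)$ and $\beta(x)=\varphi(o,x)$ where these are defined, and put $\psi(u_o)=\psi(w_o)=0$. Computing $\varphi(\xi,\eta)$ from the centres of its two stars gives
\begin{equation}\label{eq:grid}
\beta(\eta\lambda(\xi)^{-1})+\psi(u_\xi)=\alpha(\xi\mu(\eta)^{-1})+\psi(w_\eta)\qquad(\xi\in D',\ \eta\in D'').
\end{equation}

Let $\xi$ be plain. Taking $\eta=o$ gives $\psi(u_\xi)=\alpha(\xi)$, so \eqref{eq:grid} becomes
\[
\alpha(\xi\mu(\eta)^{-1})-\alpha(\xi)=\beta(\eta)-\psi(w_\eta).
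\]
By (G2), for each $\sigma\in(\Sigma')^{\pm1}$ the difference $\alpha(\xi\sigma)-\alpha(\xi)$ has a value $\chi(\sigma)$ which is the same for all plain $\xi$. Since $o$ and $o\sigma$ are both plain, $\chi(\sigma^{-1})=-\chi(\sigma)$. By (G3) every edge spanned by $D'$ has a plain endpoint, so Lemma \ref{lem:ample} applies and $\alpha=0$ on $D'$. In particular $\psi(u_\xi)=0$ for all plain $\xi$.

Taking $\xi=o$ in \eqref{eq:grid} and using (G3), we now get $\psi(w_\eta)=\beta(\eta)$ for all $\eta\in D''$. If $\lambda(\xi)=\sigma\in\Sigma''$, then $\xi\mu(\eta)^{-1}\in D'$ by (G3), and \eqref{eq:grid} becomes
\[
\beta(\eta)-\beta(\eta\sigma^{-1})=\psi(u_\xi)\qquad(\eta\in D'').
\]
By (G1) and Lemma \ref{lem:ample}, $\psi(u_\xi)=0$ for the non-plain $\xi$ as well, and $\beta=0$ on $D''$. Hence also $\psi(w_\eta)=0$ for all $\eta$. As the grid is connected, $\varphi$ is constant.
\end{proof}

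\section{Separating convex-cocompact subgroups}\label{sec:undecidable}
We now add to a grid some rules which search for a proof that $v=1$ in $Q$. The search creates new closed computations only if it succeeds.

\subsection{The registers}
Let $F_2=F(a,b)$, and let $\vartheta$ be the endomorphism given by
\[
\vartheta(a)=ab,\qquad \vartheta(b)=b^2a .
\]
It is injective, since $ab$ and $b^2a$ do not commute, and it induces an automorphism of $H_1(F_2;\Z)$. Let $Z=\vartheta(F_2)\backslash F_2$.

The core of the Schreier graph $Z$ consists of the two circuits at $o$ which read $ab$ and $b^2a$, and the rest of $Z$ consists of trees hanging from the core. The vertex set of the core is $E=\{o,oa,ob,ob^2\}$. No path in the core reads $a^{\pm4}$ or $b^{\pm4}$. The point
\[
\ast=oa^2
\]
lies outside the core. It is adjacent to $oa\in E$, and neither $\ast a$ nor $\ast b$ belongs to $E\cup\{\ast\}$. Put $M=\langle a^5,b^5\rangle$.

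\begin{lemma}\label{lem:free}
The group $M$ acts freely on $Z$. Moreover, if $x\in oM$ and $\sigma\in\{a,b\}$, then $x\sigma^{-1}\notin oM$.
\end{lemma}
\begin{proof}
If an element of $F_2$ fixes a point of $Z$, then all its cyclically reduced conjugates are read along closed paths in the core. A non-trivial element of $M$ has such a conjugate containing $a^{\pm5}$ or $b^{\pm5}$, so it fixes no point.

If the second claim fails, then $m\sigma^{-1}m'\in\vartheta(F_2)$ for some $m,m'\in M$. In the reduced form of this element one syllable has exponent congruent to $-1$ modulo $5$, and the others have exponents divisible by $5$. So it is either $\sigma^{-1}$, or it contains $a^{\pm4}$ or $b^{\pm4}$. In neither case is it read along a closed path in the core.
\end{proof}

We take $I=\{0,1,2,3,4\}$, with $G_i=F_2$ and $\theta_i=\vartheta$ for all $i$. Every prime is admissible. We split $I$ into $I'=\{0\}$ and $I''=\{1,2,3,4\}$, so that $X'=Z$ and $X''=Z^4$.

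Fix a finitely presented group $Q$ with unsolvable word problem, and identify the free group $F_Q$ on its generators with a subgroup of $M$. Mihailova's subgroup \cite{mihailova}
\[
P=\{(v,v')\in F_Q\times F_Q\mid v=v'\text{ in }Q\}\leq M\times M
\]
is generated by the pairs $(s,s)$, with $s$ a generator of $Q$, and the pairs $(1,\rho)$, with $\rho$ a defining relator. Let $m_1,\dots,m_k$ be the list of these pairs, with the trivial pair $(1,1)$ appended. Fix elements $h_1,\dots,h_k\in M$ which freely generate a free group, and a word $v_0\in F_Q$ which is non-trivial in $Q$.

\subsection{The rules}
Let $v\in F_Q$. Let $J\subseteq Z^3$ consist of the points
\[
(o,ov,o),\qquad (o,ov_0,o),\qquad (o,ov_0,o)\cdot(m_j,h_j)\quad(1\leq j\leq k).
\]
Choose a ball $Z_0\subseteq Z$ about $o$ such that $E\subseteq Z_0$ and $J\subseteq Z_0^3$, and put
\[
D''=(Z_0^3\times E)\cup(J\times\{\ast\}).
\]
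This set spans a connected subgraph and contains $E^4$, so it is ample. Let $D'$ be the ball of radius $17$ about $o$ in $Z$, which is also ample. Let $\lambda$ assign the eight elements of $\Sigma''$ to the points $oa^2,oa^4,\dots,oa^{16}$, and the value $1$ to all other points. Let $\mu$ be any function satisfying (G2). These are grid data.

The machine $\R$ consists of the grid rules together with the following rules.
\begin{itemize}
\item The \emph{moves} $r_1,\dots,r_k$ lock the registers $0$ and $4$. The move $r_j$ requires $x_0=o$ and $x_4=\ast$, leaves these two registers unchanged, and multiplies $(x_1,x_2,x_3)$ by $(m_j,h_j)$.
\item The \emph{test} $\tau$ locks the registers $0$, $1$ and $2$, and has $f_\tau=g_\tau=1$. It labels a loop at every configuration with $x_0=x_1=x_2=o$. We call these configurations \emph{accepting}.
\end{itemize}
Register $3$ records the history of the moves. Since $\langle h_1,\dots,h_k\rangle$ acts freely on $Z$, the edges labelled by moves form disjoint trees, which we call \emph{move trees}.

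Let $\B$ be the finite set of vertices of $\Ygr$ which lie in a move tree. A vertex $(o,x)$ belongs to $\Ygr$ exactly when its $u$-star meets $D'\times D''$, that is, when $x\in D''$ or $x\sigma\in D''$ for some $\sigma\in\Sigma''$. As $\ast\notin E$ and $\ast a,\ast b\notin E\cup\{\ast\}$, it follows that
\begin{equation}\label{eq:B}
\B=\bigl\{(o,\zeta,\ast)\mid \zeta\in J,\text{ or }\zeta\sigma\in J\text{ for a generator $\sigma$ of $G_1$, $G_2$ or $G_3$}\bigr\}.
\end{equation}

\begin{lemma}\label{lem:accept}
If $v\neq1$ in $Q$, then no move tree which meets $\B$ contains an accepting configuration. If $v=1$ in $Q$, then one of these trees contains infinitely many.
\end{lemma}
\begin{proof}
In the move tree through $(o,\zeta,\ast)\in\B$, the contents of registers $1$ and $2$ run through the orbit $(\zeta_1,\zeta_2)P$. Suppose that $\zeta\sigma\in J$ for a generator $\sigma$ of $G_1$ or $G_2$. Then $\zeta_1$ or $\zeta_2$ lies outside $oM$ by Lemma \ref{lem:free}, so the orbit does not contain $(o,o)$.

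In all other cases of \eqref{eq:B} the orbit is $(o,ov)P$ or $(o,ov_0)P$. Since $M$ acts freely, these contain $(o,o)$ if and only if $(1,v)\in P$, respectively $(1,v_0)\in P$. This proves the first claim. It also shows that the tree through $(o,o,ov,o,\ast)$ contains an accepting configuration when $v=1$ in $Q$. Repeating the move with $m_j=(1,1)$ then gives infinitely many.
\end{proof}

By \eqref{eq:B}, the contents of register $3$ on $\B$ lie in a finite set which does not depend on $v$. A path in a move tree without backtracking is determined by the contents of register $3$ at its two ends. So there is a constant $N\geq1$, independent of $v$, such that any two points of $\B$ in the same move tree are at distance at most $N$ in that tree.

Let $Y_v\subseteq\G$ be the union of the grid $\Ygr$, the balls of radius $N$ about the points of $\B$ in their move trees, and the $\tau$-loops at all accepting vertices of these subgraphs. This graph is finite and connected, and it can be computed from $v$.

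\begin{proposition}\label{prop:Yv}
The subgroup $H_{Y_v}$ is convex-cocompact in $A_\R$, and its $p$-closure is $H_\G$ for every prime $p$. If $v\neq1$ in $Q$, then $H_\G=H_{Y_v}$. If $v=1$ in $Q$, then $H_\G$ is not finitely generated.
\end{proposition}
\begin{proof}
We check the hypothesis of Proposition \ref{prop:convex}. The only rules which do not lock register $0$ are the $w_\eta$, and their edges form a forest. A rule which does not lock a register $i\neq0$ is some $u_\xi$, a move, or the test. The $u$-stars and the move trees together form a forest, because a $u$-star can meet a move tree only in its centre. The test only labels loops, and $\pr_i(\kappa(\tau))=1$. So the hypothesis holds for every $i$.

Let $(\varphi,\psi)$ be a potential on $Y_v$. By Proposition \ref{prop:grid}, $\psi$ vanishes on the grid rules and $\varphi$ is constant on $\Ygr$. The edge labelled $r_j$ which leaves $(o,o,ov_0,o,\ast)$ lies in $Y_v$ and has both ends in $\Ygr$, so $\psi(r_j)=0$. There is a $\tau$-loop at the base point, so $\psi(\tau)=0$. Thus $Y_v$ is $p$-spanning, and $\cl_p(H_{Y_v})=H_\G$ by Proposition \ref{prop:closure}.

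Suppose that $v\neq1$ in $Q$. Let $Y^+$ be the union of $Y_v$, the move trees which meet $\B$, and the $u$-stars centred on these trees. We claim that $Y^+$ contains every edge of $\G$ at each of its vertices. For vertices of $\Ygr$ this holds by construction. Any other vertex of $Y^+$ lies in a $u$-star which is not part of the grid, and so meets no $w$-star. The centre of this star is not accepting, by Lemma \ref{lem:accept}. Its other vertices have $x_0\neq o$, so they meet no edge labelled by a move or by the test. This proves the claim, so $Y^+$ is the component of $o$.

By the choice of $N$, each move tree which meets $\B$ intersects $Y_v$ in a connected subtree. So $Y^+$ is obtained from $Y_v$ by attaching trees, each at a single vertex. Hence $H_\G=H_{Y_v}$.

If $v=1$ in $Q$, then the component of $o$ contains infinitely many $\tau$-loops by Lemma \ref{lem:accept}. So $H_\G$ is free of infinite rank.
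\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
The number of rules depends on $v$, but each rule locks one of the four sets
\[
S_1=\{0\},\qquad S_2=\{1,2,3,4\},\qquad S_3=\{0,4\},\qquad S_4=\{0,1,2\}.
\]
Define
\[
A=\bigl\langle G,\ y,\ z_1,z_2,z_3,z_4\ \big|\ [y,G]=1,\ \ [z_l,G_i]=1\ (i\notin S_l)\bigr\rangle .
\]
This is a raag with $15$ generators, and it does not depend on $v$. Number the rules of $\R$ from $0$ onwards. Let $\iota\colon A_\R\to A$ be the identity on $G$, and put $\iota(t_r)=y^jz_ly^{-j}$ if $r$ is the $j$-th rule and locks $S_l$. We set $H_v=\iota(H_{Y_v})$. A basis of $\pi_1(Y_v,o)$ yields a finite generating set of $H_v$, computable from $v$.

Let $p$ be any prime, and let $n\geq|\R|$ be a power of $p$. Let $U$ be the kernel of the map $A\to\Z/n$ which counts the letter $y$. By the description of $U$ in Section \ref{sec:raags}, $\iota$ is an isomorphism onto a full subgroup of $U$. So $H_v$ is convex-cocompact in $A$, by Proposition \ref{prop:Yv} and Lemma \ref{lem:kernel}. Moreover $\iota(A_\R)$ is a $p$-virtual retract of $A$, so $\cl_p(H_v)=\iota(H_\G)$ by Proposition \ref{prop:Yv} and Lemma \ref{lem:retracts}(i). Statements (1) and (2) now follow from Proposition \ref{prop:Yv}.

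The subgroup $\iota(H_\G)$ is $p$-closed for all $p$, so it is isolated in $A$. As $H_v$ is a free factor of this free group, $H_v$ is isolated as well. Finally, $\iota(H_\G)$ is also the pro-nilpotent closure of $H_v$. So an algorithm deciding closedness in any of these topologies would solve the word problem in $Q$. \qed

\begin{proof}[Proof of Corollary \ref{cor:A}]
Put $E_v=\langle A,t\mid [t,H_v]=1\rangle$. Since $H_v$ is convex-cocompact, it is represented by a local isometry from a compact cube complex $C$ to the Salvetti complex of $A$. Attaching both ends of $C\times[0,1]$ along this map gives a compact non-positively curved cube complex with fundamental group $E_v$.

The rest is a standard argument (compare \cite{berlai}). Suppose that $H_v$ is $p$-closed. Then a given reduced expression for a non-trivial element of $E_v$ stays reduced and non-trivial in $\langle \bar A,t\mid[t,\bar H_v]=1\rangle$, for a suitable finite $p$-quotient $\bar A$ of $A$. This group maps onto $\bar A$ with free kernel, so it is residually $p$-finite. Hence so is $E_v$. As $H_v$ is always separable \cite{haglund}, the same argument with arbitrary finite quotients shows that $E_v$ is always residually finite.

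If $v=1$ in $Q$, pick $g\in\iota(H_\G)\setminus H_v$. Then $[t,g]\neq1$ in $E_v$, but this element dies in every finite quotient of prime-power order. It therefore dies in every nilpotent quotient of the finitely generated group $E_v$.
\end{proof}

\section{Separating products of subgroups}\label{sec:products}
\subsection{The path on four vertices}
The negative half of Theorem \ref{thm:B} only needs a grid with two finite registers.

\begin{proposition}\label{prop:P4}
Let $\Gamma$ contain $P_4$ as an induced subgraph, and let $p$ be a prime. Then $A_\Gamma$ has $p$-closed convex-cocompact subgroups $H$ and $G$, with $H$ free and $G\cong\Z^2$, such that $HG$ is not $p$-closed and $H$ is not a $p$-virtual retract.
\end{proposition}
\begin{proof}
Choose $q\in\{5,7\}$ different from $p$. Take two registers, with $G'=\langle c\rangle$ and $G''=\langle a\rangle$, and let $\theta(c)=c^q$ and $\theta(a)=a^q$. Then $p$ is admissible and $X'=X''=\Z/q$. Put $D'=X'$ and $D''=X''$. Define $\lambda(2)=a$, $\mu(1)=c$ and $\mu(2)=c^{-1}$, and let all other values of $\lambda$ and $\mu$ be trivial. These are grid data. Let $\R$ consist of the $2(q-1)$ grid rules, so that $\G=\Ygr$, and put $H=H_\G$.

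The rules which do not lock a given register label a forest, so $H$ is convex-cocompact in $A_\R$ by Proposition \ref{prop:convex}. By Propositions \ref{prop:closure} and \ref{prop:grid}, $H$ is $p$-closed and $\theta(H)$ is dense in $K$. The full subgroup $G=\langle a,c\rangle$ is also $p$-closed and convex-cocompact.

Let $w\in F(\R)$ label a path from $o$ to a vertex $Ld\neq o$, where $d\in G$. By Lemma \ref{lem:computations}, $\kappa(w)d^{-1}=\theta(g)$ for some $g\in A_\R$. Since $\theta(H)$ is dense in $K$ and $\theta(G)$ is dense in $G$, we have
\[
\theta(g)\in KG\subseteq\cl_p(\theta(HG)).
\]
So $g\in\cl_p(HG)$ by Lemma \ref{lem:theta}. If $g$ were in $HG$, we would have $\kappa(w)\in\kappa(w')G$ for some $w'\in\pi_1(\G,o)$. Killing $G$ would give $w=w'$, whereas $w$ does not label a closed path at $o$. Hence $HG$ is not $p$-closed.

The graph $\G$ has $q^2$ vertices and $2q(q-1)$ edges, so $H$ is free of rank $(q-1)^2$. Let $\Phi_n$ be the base of $p$-open subgroups of $A_\R$ from Section \ref{sec:prop}. By Lemma \ref{lem:theta},
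\[
H/(H\cap\Phi_n)\cong\theta(H)\Phi_n/\Phi_n=K\Phi_n/\Phi_n ,
\]
and this group is generated by $2(q-1)<(q-1)^2$ elements. So $H^p[H,H]$ contains no $H\cap\Phi_n$, and $A_\R$ does not induce the pro-$p$ topology of $H$.

It remains to move the example into $A_\Gamma$. The graph of $A_\R$ is an edge $\{a,c\}$ with $q-1$ leaves attached at each end. Let $n\geq q-1$ be a power of $p$. Starting from $A_{P_4}$, pass to the kernel of Lemma \ref{lem:kernel} twice, once for each inner vertex. The result is a $p$-open subgroup, which is the raag on an edge with $n$ leaves attached at each end. It contains $A_\R$ as a full subgroup.

Thus $A_\R$ embeds in $A_\Gamma$ as a $p$-virtual retract, and the embedding preserves convex-cocompactness by Lemma \ref{lem:kernel}. By Lemma \ref{lem:retracts}(i), all the properties established above persist in $A_\Gamma$. In particular $A_\Gamma$ does not induce the pro-$p$ topology of $H$, so $H$ is not a $p$-virtual retract.
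\end{proof}

\subsection{Free products}
In this subsection $A=A_1\ast A_2$, where $A_1$ and $A_2$ are finitely generated residually $p$-finite groups. Such a free product is residually $p$-finite \cite{gruenberg}. Let $T$ be its Bass--Serre tree, whose edge set we identify with $A$. The \emph{$i$-th vertex groups} of a subgroup $H\leq A$ are the subgroups $A_i\cap g^{-1}Hg$ of $A_i$, for $g\in A$.

\begin{lemma}\label{lem:kurosh}
Let $H\leq A$ be finitely generated and $p$-closed. Then there is a $p$-open subgroup $U\geq H$ with Kurosh decompositions
\[
U=U_1\ast\dots\ast U_k\ast F\ast R,\qquad H=H_1\ast\dots\ast H_k\ast F,
\]
where $U_l$ and $H_l$ are the stabilisers in $U$ and in $H$ of the same vertex of $T$, the group $F$ is free, and $R$ is the product of the remaining Kurosh factors of $U$.
\end{lemma}
\begin{proof}
Let $T_0\subseteq T$ be an $H$-invariant subtree, containing an edge, such that $H\backslash T_0$ is finite. The edges of $H\backslash T_0$ are finitely many cosets of $H$. As $H$ is $p$-closed, there is a $p$-open $U\geq H$ such that $H\backslash T_0\to U\backslash T$ is injective on edges. Among such subgroups choose $U$ for which the image has as many vertices as possible.

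Suppose that distinct vertices $x$ and $x'$ of $H\backslash T_0$ have the same image. Define an $\Fp$-valued $1$-cochain on $U\backslash T$ by giving the value $1$ to the images of the edges at $x$, oriented towards $x$, and $0$ to all other edges. Its pullback to $T$ is the coboundary of a function $\varphi$ on the vertices. There is a homomorphism $\chi\colon U\to\Fp$ with $\varphi(uz)=\varphi(z)+\chi(u)$ for all $u\in U$ and all vertices $z$.

By injectivity on edges, we may take $\varphi$ to agree on $T_0$ with the indicator function of the vertices above $x$. Then $\chi(H)=0$, and the $p$-open subgroup $\ker\chi$ keeps $x$ and $x'$ apart. This contradicts the choice of $U$.

So $H\backslash T_0$ embeds in $U\backslash T$. Extending a maximal tree of the first graph to one of the second gives the required decompositions.
\end{proof}

The proof of the second part of the next result adapts the saturation method of Benois \cite{benois} for rational subsets of free groups.

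\begin{proposition}\label{prop:freeproducts}
Let $H,H^{1},\dots,H^{n}$ be finitely generated $p$-closed subgroups of $A$.
\begin{itemize}
\item[(i)] If, for $i=1,2$, all $i$-th vertex groups of $H$ are $p$-virtual retracts of $A_i$, then $H$ is a $p$-virtual retract of $A$.
\item[(ii)] If, for $i=1,2$, all finite products of $i$-th vertex groups of $H^1,\dots,H^n$ are $p$-closed in $A_i$, then $H^1\cdots H^n$ is $p$-closed in $A$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) In the notation of Lemma \ref{lem:kurosh}, each $H_l$ is a $p$-virtual retract of $U_l$. So $H$ is a $p$-virtual retract of $U$, and hence of $A$, by Lemma \ref{lem:retracts}.

\smallskip
(ii) Let $g\notin H^1\cdots H^n$. We first separate $g$ from the product in a free product of two finite $p$-groups.

For each $j$ fix a finite symmetric generating set of $H^j$. Let $V_j\subseteq H^j\backslash A$ be the finite set of cosets of all prefixes, including the empty one, of the normal forms of these generators. For $j=n$ include also the cosets of the prefixes of $g^{-1}$.

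We form an oriented graph on the disjoint union of the $V_j$. Whenever $s,s'\in V_j$ and $x\in A_i$ satisfy $sx=s'$, there is an edge from $s$ to $s'$ with label $x$ and colour $i$. For $j<n$ there is also a \emph{bridge} from $H^j\in V_j$ to $H^{j+1}\in V_{j+1}$, with label the identity and with either colour.

The \emph{value} of an oriented path is the product of its labels. Call a pair $(s,s')$ \emph{null} if some path from $s$ to $s'$ has trivial value. The values of the paths from $H^1\in V_1$ to $H^ng^{-1}\in V_n$ form the set $H^1\cdots H^ng^{-1}$, so this pair is not null.

Let $R_i(s,s')\subseteq A_i$ be the set of values of those paths from $s$ to $s'$ which are concatenations of edges of colour $i$ and of paths with trivial value. A path with trivial value which stays in one $V_j$ is closed, so it can be omitted. Consecutive edges of colour $i$ within one $V_j$ can be merged. Since $j$ never decreases along a path, $R_i(s,s')$ is the union of the sets
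\[
\prod_{l=1}^{m}\{x\in A_i\mid s_lx=s_l'\},
\]
taken over all sequences $s=s_1,s_1',\dots,s_m,s_m'=s'$ such that $s_l,s_l'\in V_{j_l}$ with $j_1<\dots<j_m$, and every pair $(s_l',s_{l+1})$ is null. There are finitely many such sequences, and each factor is empty or a coset of an $i$-th vertex group. So $R_i(s,s')$ is $p$-closed in $A_i$ by hypothesis.

If $(s,s')$ is not null, then $R_i(s,s')$ does not contain the identity. We can therefore choose $p$-open normal subgroups $N_i\unlhd A_i$ which are disjoint from $R_i(s,s')$ for every non-null pair. Let $U^j$ be the subgroup given by Lemma \ref{lem:kurosh} for $H^j$. We also require that $N_1$ and $N_2$ lie in the normal core of every $U^j$. Consider the projection
\[
\pi\colon A\to\bar A=\bar A_1\ast\bar A_2,\qquad \bar A_i=A_i/N_i .
\]

We claim that every path with value in $\ker\pi$ joins a null pair, and we argue by induction on its length. Let the path go from $s$ to $s'$, and let its first edge have colour $i$. Cut the path after each initial segment whose value is mapped into $\bar A_i$. The first piece is a single edge of colour $i$. By the normal form theorem for $\bar A$, a sequence of partial products which leaves $\bar A_i$ can only return to it at the element where it left. So each of the other pieces is an edge of colour $i$ or has value in $\ker\pi$.

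By induction, the pieces of the second kind can be replaced by paths with trivial value. This produces an element of $R_i(s,s')\cap N_i$, so $(s,s')$ is null, as claimed. It follows that
\[
\pi(g)\notin\pi(H^1)\cdots\pi(H^n).
\]

It remains to show that this product is $p$-closed in $\bar A$. Fix $j$, and use the notation of Lemma \ref{lem:kurosh} for $H=H^j$ and $U=U^j$. The kernel of $\pi$ lies in $U$ and is generated by its vertex stabilisers. It is therefore the normal closure in $U$ of its intersections with the vertex groups in the Kurosh decomposition of $U$, and so
\[
\pi(U)=\pi(U_1)\ast\dots\ast\pi(U_k)\ast F\ast\pi(R),\qquad \pi(H)=\pi(H_1)\ast\dots\ast\pi(H_k)\ast F .
\]
Each $\pi(U_l)$ is a finite $p$-group, so $\pi(H_l)$ is $p$-open in it. By Lemma \ref{lem:retracts}, $\pi(H)$ is a $p$-virtual retract of $\bar A$, and hence it is $p$-closed.

The kernel $\bar F$ of the map $\bar A\to\bar A_1\times\bar A_2$ is a finitely generated free $p$-open normal subgroup. The set $\pi(H^1)\cdots\pi(H^n)$ is a finite union of translates of products of conjugates of the groups $\pi(H^j)\cap\bar F$. These are finitely generated $p$-closed subgroups of $\bar F$, so Theorem \ref{thm:rz} completes the proof.
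\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Clearly (3) implies (4). By Proposition \ref{prop:P4}, each of (2) and (4) implies (1). We show that (1) implies (2) and (3), by induction on the number of vertices. If there is at most one vertex, then every $p$-closed subgroup is trivial or $p$-open, and both statements are clear. Otherwise $\Gamma$ is disconnected or a join \cite{cographs}. So $A_\Gamma$ is a free or a direct product of proper full subgroups $A_1$ and $A_2$, for which (2) and (3) hold.

Suppose that $A_\Gamma=A_1\ast A_2$. The vertex groups of a $p$-closed convex-cocompact subgroup are $p$-closed and convex-cocompact in $A_1$ or $A_2$. So (2) and (3) follow from Proposition \ref{prop:freeproducts}.

Suppose that $A_\Gamma=A_1\times A_2$. Let $H$ be $p$-closed and convex-cocompact, and let $H_i^+$ be its projection to $A_i$. If $(h_1,h_2)\in H$, then every geodesic word for $h_1$ is a prefix of a geodesic word for $(h_1,h_2)$. Hence $H_1^+$ is convex-cocompact in $A_1$, and it lies in a bounded neighbourhood of $H$. The same is true of $H_2^+$. It follows that $H$ has finite index in $H^+=H_1^+\times H_2^+$. Therefore $H_i=H\cap A_i$ has finite index in $H_i^+$, and the four groups $H_i$ and $H_i^+$ are $p$-closed and convex-cocompact.

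By induction and Lemma \ref{lem:retracts}(iii), $H^+$ is a $p$-virtual retract of $A_\Gamma$. The subgroup $H$ is $p$-closed and of finite index in $H^+$, so it is $p$-open in $H^+$. This proves (2).

Finally, $H_1\times H_2$ has finite index in $H$. So a product of $p$-closed convex-cocompact subgroups is a finite union of translates of sets $\Pi_1\times\Pi_2$, where $\Pi_i$ is a product of $p$-closed convex-cocompact subgroups of $A_i$. These sets are $p$-closed by induction, which proves (3). \qed

\smallskip
The registers used for Proposition \ref{prop:P4} are finite, so that construction says nothing about decidability in $A_{P_4}$. All our negative results also rely on commuting infinite subgroups. This suggests two questions.

\begin{question}
For which graphs $\Gamma$ is it decidable whether a convex-cocompact subgroup of $A_\Gamma$ is $p$-closed?
\end{question}

\begin{question}
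In a hyperbolic subgroup of a raag, is every product of $p$-closed quasiconvex subgroups $p$-closed?
\end{question}

\section{Direct products of $p$-CSS groups}\label{sec:css}
Fix a prime $p$. The polynomial $x^2-x+p$ is irreducible over $\mathbb{Q}$, and by Hensel's lemma it has a root $\alpha\in\Z_p$ with $\alpha\equiv1\pmod p$. Put $q_1=p+1$ and $q_2=2p+1$; these integers are coprime. For $i=1,2$ define
\[
u_i=q_i\alpha,\qquad R_i=\Z[\alpha][u_i^{-1}]\subseteq\Z_p,\qquad G_i=R_i\rtimes\langle t\rangle,
\]
where $t$ has infinite order and acts as multiplication by $u_i$. The group $G_i$ is an ascending HNN extension of $\Z[\alpha]\cong\Z^2$. So it is finitely presented, torsion-free and metabelian. Both $q_i$ and $\alpha$ are units of $R_i$, and $u_i$ is not a root of unity, as its norm is $pq_i^2$.

\begin{lemma}\label{lem:css}
The groups $G_1$ and $G_2$ are $p$-CSS.
\end{lemma}
\begin{proof}
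As $u_i\equiv1\pmod p$, reduction modulo $p^n$ gives homomorphisms $G_i\to(\Z/p^n)\rtimes(\Z/p^n)$. These separate points, so $G_i$ is residually $p$-finite and its trivial subgroup is $p$-closed.

Let $\langle g\rangle$ be non-trivial and $p$-isolated. Then $g\notin R_i$, since otherwise $g/q_i$ would be a $q_i$-th root of $g$ outside $\langle g\rangle$. So $g$ has non-zero exponent sum in $t$, say $p^ek$ with $k$ coprime to $p$.

Let $h\in\cl_p(\langle g\rangle)$. Then $h$ commutes with $g$, and its exponent sum in $t$ has the form $p^el$. The element $h^kg^{-l}$ lies in $R_i$ and commutes with $g$. It is trivial, because $u_i$ is not a root of unity. So $h^k\in\langle g\rangle$, and $h\in\langle g\rangle$ by $p$-isolation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Lemma \ref{lem:css} it is enough to show that the cyclic subgroup
\[
C=\{(k,k)\mid k\in\Z\}\leq R_1\times R_2\leq G_1\times G_2
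\]
is isolated but not $p$-closed.

Since $\alpha^{-1}=(1-\alpha)/p$, the ring $R_i$ is contained in $\Z[\alpha][1/(pq_i)]$. Therefore
\[
R_i\cap\mathbb{Q}\subseteq\Z[1/(pq_i)]\cap\Z_p=\Z[1/q_i].
\]
Suppose that a non-zero power of $f\in G_1\times G_2$ lies in $C$. Then $f\in R_1\times R_2$, so $f=(x,x)$ with $x\in\mathbb{Q}$. Now $x\in\Z[1/q_1]\cap\Z[1/q_2]=\Z$, so $f\in C$. Thus $C$ is isolated.

Put $R_0=\Z[\alpha,\alpha^{-1}]\subseteq R_1\cap R_2$. From $\alpha=1-p\alpha^{-1}$ we get $R_0=\Z+pR_0$, and hence $R_0=\Z+p^nR_0$ for every $n$. So for every $n$ there is an integer $k$ with
\[
(\alpha,\alpha)-(k,k)\in p^nR_1\times p^nR_2 .
\]
Every homomorphism from $G_1\times G_2$ to a finite $p$-group kills $p^nR_1\times p^nR_2$ for some $n$. Therefore $(\alpha,\alpha)$ lies in $\cl_p(C)$, although it does not lie in $C$.
\end{proof}

\end{document}
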